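# A short proof of the Hölder continuity and laminarity of the Green currents of Hénon-like maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi, Dinh and Rakhimov proved that the Green currents of a Hénon-like map with dominant main degree are woven and have Hölder continuous super-potentials, and that the equilibrium measure has a Hölder Monge–Ampère potential. We give a short proof of their full theorem. The regularity statements follow from one geometric series. The woven structure follows from one linear recurrence and a count of sheets.

## 1. The theorem

### Setting

Let $1\le p<k$ and let $D=M\times N\subset\mathbb C^p\times\mathbb C^{k-p}$ be a product of bounded convex domains, with coordinates $x=(z,w)$. A set is *vertical* (resp. *horizontal*) if its projection to $M$ (resp. $N$) is relatively compact. The same words apply to currents through their supports.

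A *Hénon-like map* is a biholomorphism $f:D_v\to D_h$, from a vertical onto a horizontal open subset of $D$, whose graph is closed in $D\times D$. Fix convex domains $M''\Subset M'\Subset M$ and $N''\Subset N'\Subset N$ with $D_v\subset M''\times N$ and $D_h\subset M\times N''$. Put $D'=M'\times N'$.

A positive closed vertical $(p,p)$-current pushes forward under $\pi_N:D\to N$ to a constant, its *slice mass*. Horizontal $(k-p,k-p)$-currents are treated symmetrically. The operators $f^*$ and $f_*$ multiply the respective slice masses by the same integer $d$. Set
$$L_+=d^{-1}f^*,\qquad L_-=d^{-1}f_*,\qquad d^+_{p-1}=\limsup_{n\to\infty}\Big(\sup_S\|f^n_*S\|_{D'}\Big)^{1/n}.$$
Here $\|\cdot\|$ denotes mass, and $S$ runs over the positive closed horizontal currents of bidimension $(p-1,p-1)$ and mass $1$ on $D'$. The degree $d^-_{k-p-1}$ is the same quantity for $f^{-1}$, with $M$ and $N$ exchanged.

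Besides textbook complex analysis we use two results. Both are also used in [BDR], and neither involves a gap between degrees.

**Fact A** (Dinh–Sibony [DS1]). *There are positive closed currents $T^+$ (vertical) and $T^-$ (horizontal) of slice mass $1$, with $L_\pm T^\pm=T^\pm$ and the following property. If $\Theta^+$ and $\Theta^-$ are smooth positive closed forms of slice mass $1$, vertical and horizontal respectively, then $L_\pm^n\Theta^\pm\to T^\pm$, and $L_+^n\Theta^+\wedge L_-^n\Theta^-$ converges to the probability measure $\mu=T^+\wedge T^-$.*

**Fact B** (Dinh–Nguyên [DN, Theorem 1.1]). *Let $\mu$ be a probability measure on $\mathbb P^k$. Suppose that $\psi\mapsto\int\psi\,d\mu$ is Hölder continuous, for the $L^1$ distance, on the $\omega_{FS}$-psh functions of mean zero. Then $\mu=(\omega_{FS}+dd^c\varphi)^k$ for a Hölder continuous $\omega_{FS}$-psh function $\varphi$.*

Let $\mathrm{DSH}_h$ be the space of differences $\Phi=\Phi_1-\Phi_2$ of real horizontal currents of bidimension $(p,p)$ on $D'$ with $dd^c\Phi_i\ge0$. Put
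$$\|\Phi\|_*=\inf\big(\|dd^c\Phi_1\|_{D'}+\|dd^c\Phi_2\|_{D'}\big),\qquad \|\Phi\|_{-l}=\sup|\langle\Phi,\phi\rangle|,$$
where $\phi$ runs over the smooth forms with vertical support in $M''\times N$ and $\|\phi\|_{C^l}\le1$.

A positive closed current is *woven* if it equals $\int[Z]\,d\nu(Z)$ for a positive measure $\nu$ on a family of complex submanifolds, not necessarily closed or connected. It is *laminar* if moreover $Z\cap Z'$ is open in $Z$ and in $Z'$ for almost every pair $(Z,Z')$.

**Theorem** ([BDR, Theorem 1.1]). *Assume $d>\max(d^+_{p-1},d^-_{k-p-1})$.*

1. *The currents $T^\pm$ have Hölder continuous super-potentials. Precisely, $T^+$ extends linearly to $\mathrm{DSH}_h$, and for every $l>0$ there are $C>0$ and $0<\alpha<1$ with*
$$|\langle T^+,\Phi\rangle|\le C\big(\|\Phi\|_{-l}+\|\Phi\|_{-l}^{\alpha}\,\|\Phi\|_*^{1-\alpha}\big).$$
*The symmetric statement holds for $T^-$.*
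2. *The currents $T^\pm$ are woven. If $p=k-1$ then $T^-$ is laminar, and if $p=1$ then $T^+$ is laminar.*
3. *We have $\mu=(dd^cu)^k$ for a Hölder continuous psh function $u$, and $\mu$ has positive Hausdorff dimension.*

When $\|\Phi\|_*$ is bounded and $\|\Phi\|_{-l}\le1$, as in the proof in [BDR], part 1 reads $|\langle T^+,\Phi\rangle|\le C\|\Phi\|_{-l}^\alpha$. The linear term is needed at large distances, because $\|\cdot\|_*$ vanishes on closed currents.

### Previous work and what is new

For Hénon maps, laminarity is due to Bedford–Lyubich–Smillie [BLS]. Dujardin [Du2] treated Hénon-like maps in dimension two. For regular polynomial automorphisms, see Dinh [Di] and Dinh–Sibony [DS2]. In the present setting, Dinh–Nguyên–Sibony [DNS] proved that the super-potentials are continuous.

To my knowledge the only proof of the theorem is that of [BDR]. For part 1, it solves a $dd^c$-equation with controlled support at every step of the iteration. It relies on the solution operator and the continuity theorem of [DNS], and on interpolation. For part 2, it bounds the full volume of lifts to a Grassmann bundle, by a contradiction argument with "shadows" of currents. It relies on the monotonicity of dynamical degrees [BDR′], de Thélin's criterion [dT], and a laminarity criterion from [dTD]. The later refinement by Luo–Zhou [LZ] also uses lifts, shadows and [dT].

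None of these results is used below. The simplification comes from two observations.

* A well-chosen smooth form $\Theta$ satisfies $L_+\Theta-\Theta=dd^cW$ with $W$ *smooth and vertical*. Both forms are obtained by convolution (Lemma 1). The classical geometric series of the algebraic case then gives parts 1 and 3.
* For part 2, only the *first power* of the curvature form of the iterated planes matters. Its mass satisfies a recurrence $\kappa_{n+s}\le\frac12\kappa_n+C$ (Lemma 3).

Section 6 passes from the curvature bound to the woven structure, with a complete proof. The ideas there are older. Grids of graphs come from [BLS, Du1]. The use of discs through a point together with the Sibony–Wong theorem [SW] comes from [Di]; see also [dT, Du3].

## 2. Preliminaries

We write $dd^c=\frac i\pi\partial\bar\partial$, $\omega=dd^c|x|^2$ on $\mathbb C^k$, and $\beta=dd^c|z|^2$ on $\mathbb C^p$. Constants $C$ never depend on $n$. Each statement has a symmetric version for $f^{-1}$, which we use freely.

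**Compactness.** Since the graph of $f$ is closed, for compact $E\subset M$, $F\subset N$ and $n\ge1$,
$$(M\times F)\cap f^{-n}(E\times N)\ \text{ is compact.}\tag{1}$$
Hence $L_+$ maps vertical currents on $M\times N'$ to currents on $D$ supported in $D_v$. Likewise, $L_-$ maps horizontal currents on $M'\times N$ to currents on $D$ supported in $D_h$. The two operators are adjoint, commute with $\partial$ and $\bar\partial$, and preserve smoothness and positivity.

**The degree gap.** There is $0<\theta<1$ such that, for every compact $E\subset M$ and every positive closed horizontal current $S$ of bidimension $(p-1,p-1)$ on $D'$,
$$\|L_-^nS\|_{E\times N}\le C_E\,\theta^n\,\|S\|_{M''\times N}\qquad(n\ge1).\tag{2}$$
Indeed, the case $n=1$ follows from (1). Apply it to the first and last factors of $L_-^n$, and apply the inequality $d^+_{p-1}<d$ to the others. The hypothesis of the theorem is used only through (2) and its symmetric version.

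**A dominating form** (as in [DS1, §2]). For a $p\times(k-p)$ matrix $\tau$, put $\pi_\tau(z,w)=z+\tau w$. The forms $\pi_\tau^*\beta^p$ span the constant real $(p,p)$-forms. They depend polynomially on $(\tau,\bar\tau)$, so arbitrarily small $\tau$ suffice. Let $E\subset M$ be compact and let $\psi\ge0$ be a cut-off function equal to $1$ near $E$. Then a suitable finite sum
$$\Omega=C\sum_j\pi_{\tau_j}^*(\psi\beta^p)\tag{3}$$
is smooth, positive, closed and vertical, and satisfies $\Omega\ge\omega^p$ on $E\times N$. Its support can be taken arbitrarily close to $E\times N$.

**An elementary inequality.** Let $A>1$ and $\alpha=\log(1/\theta)/\log(A/\theta)$. For $a,b\ge0$,
$$\inf_{n\ge1}(A^na+\theta^nb)\le2A\,(a+a^\alpha b^{1-\alpha}).\tag{4}$$
For $a>0$, take the least $n\geq1$ with $A^na\ge\theta^nb$. For $a=0$, let $n\to\infty$.

## 3. Hölder super-potentials

**Lemma 1.** *There are a smooth positive closed $(p,p)$-form $\Theta$ on $D$, supported in $D_v$ and of slice mass $1$, and a smooth vertical form $W$ on $M\times N'$, such that $L_+\Theta-\Theta=dd^cW$ on $M\times N'$.*

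*Proof.* Let $\rho\ge0$ be a smooth radial function on $\mathbb C^k$ of integral $1$, supported in a small ball centred at $0$. Let $\mathcal E$ be the radial fundamental solution of the Laplacian $\Delta$. By the mean value property, the integrable function $\mathcal E-\rho*\mathcal E$ vanishes outside that ball. Its Laplacian is $\delta_0-\rho$.

Let $\Lambda$ denote contraction with $\omega$. The Kähler identity $[\Lambda,\bar\partial]=-i\partial^*$ gives $dd^c\Lambda R=c_0\Delta R$ for every closed $(p,p)$-current $R$, where $c_0\neq0$ is a constant and $\Delta$ acts on coefficients. So if $R$ is closed on $D$ and supported in $\overline{M''}\times N$, then on $M\times N'$
$$R=\rho*R+dd^c(GR),\qquad GR:=c_0^{-1}\Lambda\big((\mathcal E-\rho*\mathcal E)*R\big).\tag{5}$$
The current $GR$ is vertical, and it is smooth if $R$ is smooth.

Take $R=T^+$ in (5) and apply $L_+$. This gives, on $D$,
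$$T^+=\Theta+dd^cU,\qquad \Theta:=L_+(\rho*T^+),\quad U:=L_+GT^+.$$
The form $\Theta$ is smooth, positive and closed. It has slice mass $1$, since $(\pi_N)_*U=0$ for dimension reasons. As $L_+T^+=T^+$, the smooth form $R:=L_+\Theta-\Theta$ equals $dd^c(U-L_+U)$. Applying (5) to this $R$ gives $R=dd^cW$, where
$$W:=\rho*(U-L_+U)+GR$$
is smooth and vertical. ∎

**Proof of part 1.** Put $T_n^+=L_+^n\Theta$. Then $T^+_n\to T^+$ by Fact A, and $T^+_{n+1}-T_n^+=dd^cL_+^nW$ for $n\ge1$. If $\Phi$ is horizontal on $D'$ and $dd^c\Phi\ge0$, then (2) gives
$$|\langle T^+_{n+1}-T^+_n,\Phi\rangle|=|\langle W,L_-^n\,dd^c\Phi\rangle|\le C\theta^n\|dd^c\Phi\|_{M''\times N}.\tag{6}$$
So $\langle T^+,\Phi\rangle:=\lim\langle T_n^+,\Phi\rangle$ exists for all $\Phi\in\mathrm{DSH}_h$. It is linear, agrees with the usual pairing when $\Phi$ is smooth, and satisfies $|\langle T^+-T_n^+,\Phi\rangle|\le C\theta^n\|\Phi\|_*$.

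Let $F\subset N$ be a compact convex neighbourhood of $\overline{N'}$. By (1) and the chain rule, $L_+$ is bounded for the norm of $C^l(M\times F)$ on forms supported in $\overline{M''}\times N$. Hence, for some $A>1$,
$$\|T_n^+\|_{C^l(M\times F)}\le CA^n.\tag{7}$$
Multiply $T_n^+$ by a cut-off function of $w$ that is supported in $F$ and equals $1$ on $N'$. This does not change $\langle T_n^+,\Phi\rangle$, and by (1) the product has compact support in $M''\times N$. Therefore
$$|\langle T^+,\Phi\rangle|\le C\big(A^n\|\Phi\|_{-l}+\theta^n\|\Phi\|_*\big)\qquad(n\ge1),$$
and (4) concludes. The symmetric argument gives forms $T_n^-\to T^-$ and the statement for $T^-$. ∎

## 4. The equilibrium measure

**Proof of part 3.** Put $\mu_n=T_n^+\wedge T_n^-$. These measures are supported in $M''\times N''$ and converge to $\mu$ by Fact A. By (7), their densities are at most $CA^{2n}$.

Let $u$ be a smooth psh function on $\mathbb C^k$ with $\|u\|_{L^1(D)}\le1$. Then $u\le c$ on $D'$ and $\|dd^cu\|_{D'}\le c$, with $c$ independent of $u$. Let $\chi(z)\ge0$ be a cut-off function in $M'$, equal to $1$ on $M''$. Take $\Omega$ as in (3), vertical in $M'\times N$, with $\Omega\ge\pm dd^c\chi\wedge\omega^{p-1}$. By Stokes' formula,
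$$\|dd^cu\wedge T_n^-\|_{M''\times N}\le\langle T_n^-,(u-c)\,dd^c\chi\wedge\omega^{p-1}\rangle\le|\langle T_n^-,(u-c)\Omega\rangle|\le C.$$
The last bound is clear for $n=1$. For larger $n$ it follows by summing the symmetric version of (6) with $\Phi=(u-c)\Omega$. In the same way, $\|dd^cu\wedge T_n^+\|_{M\times N''}\le C$.

We can now apply (6) and its symmetric version to the two terms of
$$\langle\mu_{n+1}-\mu_n,u\rangle=\langle T^+_{n+1}-T^+_n,\,uT^-_{n+1}\rangle+\langle T^-_{n+1}-T^-_n,\,uT^+_n\rangle .$$
Both are $O(\theta^n)$, so $|\langle\mu-\mu_n,u\rangle|\le C\theta^n$. By decreasing regularization, this holds for every psh function $u$ on $\mathbb C^k$ with $\|u\|_{L^1(D)}\le1$. Hence, for psh functions $u,u'$ on $\mathbb C^k$ in a bounded subset of $L^1(D)$, inequality (4) gives $\alpha'>0$ with
$$|\langle\mu,u-u'\rangle|\le C\inf_{n\geq1}\big(A^{2n}\|u-u'\|_{L^1(D)}+\theta^n\big)\le C\|u-u'\|_{L^1(D)}^{\alpha'}.\tag{8}$$

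Apply (8) to the functions $\psi+\frac12\log(1+|x|^2)$, where $\psi$ is $\omega_{FS}$-psh of mean zero. This verifies the hypothesis of Fact B. Thus $\mu=(dd^cu)^k$ for the Hölder continuous psh function $u=\varphi+\frac12\log(1+|x|^2)$.

Finally, for $a\in D$ and $0<r\le1$, apply (8) to $u=\log\max(|x-a|,2r)$ and $u'=\log\max(|x-a|,r)$. Their difference lies in $[0,\log2]$, equals $\log 2$ on the ball $\mathbb B(a,r)$, and vanishes outside $\mathbb B(a,2r)$. So $\mu(\mathbb B(a,r))\le Cr^{2k\alpha'}$, and every set of positive $\mu$-measure has Hausdorff dimension at least $2k\alpha'$. ∎

## 5. Volume and curvature of the iterated planes

For $w\in N$, let $\Sigma_n=\Sigma_n(w)$ be the image of $M\times\{w\}$ under $f^n$, where defined. By (1) it is a closed $p$-dimensional submanifold of $D$. It lies in $M\times N''$ for $n\ge1$.

**Lemma 2.** *For every $w$, the currents $d^{-n}[\Sigma_n]$ have locally bounded mass. For some $w\in N'$, a subsequence of them converges to $T^-$.*

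*Proof.* For a smooth real vertical $(p,p)$-form $\phi$, put $h_n^\phi(w)=d^{-n}\int_{\Sigma_n(w)}\phi$, that is, $h^\phi_n=(\pi_N)_*L_+^n\phi$. Apply Fact A to the pull-backs by $\pi_N$ of smooth probability measures with compact support in $N$. It shows that $h_n^\phi$ tends to the constant $\langle T^-,\phi\rangle$ as a distribution.

If $dd^c\phi\ge0$, the functions $h_n^\phi$ are psh. They are therefore locally uniformly bounded above and converge in $L^1_{\rm loc}$ [H, §3.2]. Taking $\phi=\Omega$ as in (3) gives the first claim.

Any compactly supported $\phi$ is the difference of $\phi+|x|^2\Omega$ and $|x|^2\Omega$, and both forms have $dd^c\ge0$ for a suitable $\Omega$. So $h_n^\phi\to\langle T^-,\phi\rangle$ in $L^1_{\rm loc}$ for every test form. A diagonal subsequence converges almost everywhere for a countable dense set of test forms. Together with the mass bound, this gives the second claim. ∎

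On a $p$-dimensional submanifold $\Sigma$ of an open set of $\mathbb C^k$, define the *curvature form*
$$\gamma=dd^c\log\|\xi\|,$$
where $\xi$ is any local nowhere vanishing holomorphic section of $\bigwedge^pT\Sigma\subset\bigwedge^p\mathbb C^k$. It is a smooth positive closed $(1,1)$-form on $\Sigma$, independent of $\xi$. The next lemma plays the role of the genus estimate in [Du1].

**Lemma 3.** *For $w\in N'$, the currents $K_n=d^{-n}[\Sigma_n]\wedge\gamma$ have locally bounded mass.*

*Proof.* Each $K_n$ is positive, closed, horizontal and of bidimension $(p-1,p-1)$. On $\Sigma_n$ use the global section $\xi_n=(f^n)_*(\partial_{z_1}\wedge\dots\wedge\partial_{z_p})$. Then, for $s\ge1$,
$$K_{n+s}-L_-^sK_n=dd^c\big(\varphi_{n,s}\,d^{-n-s}[\Sigma_{n+s}]\big),\qquad \varphi_{n,s}(f^s(x))=\log\frac{\|\bigwedge^pDf^s(x)\,\xi_n(x)\|}{\|\xi_n(x)\|}.$$
Let $\chi(z)\ge0$ be any cut-off function in $M$ equal to $1$ on $M''$, and put $\kappa_n=\langle K_n,\chi\omega^{p-1}\rangle$. By (1) and the invertibility of $Df^s$, the function $\varphi_{n,s}$ is bounded over $\operatorname{supp}\chi$, independently of $n$.

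Pair the identity with $\chi\omega^{p-1}$ and move $dd^c$ onto $\chi$. By (2) and Lemma 2,
$$\kappa_{n+s}\le C\theta^s\kappa_n+C_s,$$
where $C$ is independent of $s$. Fix $s$ with $C\theta^s\le\frac12$. It follows that $(\kappa_n)$ is bounded. ∎

## 6. From curvature to graphs

We need the polynomial inequality behind the Sibony–Wong theorem. Let $dy$ be the invariant probability measure on the unit sphere $\mathbb S\subset\mathbb C^p$, and put $c=-\int\log|y_1|\,dy<\infty$.

**Lemma 4.** *Let $P$ be a homogeneous polynomial map of degree $j$ on $\mathbb C^p$. If $Y\subset\mathbb S$ has measure at least $\frac12$, then $\sup_{\mathbb S}|P|\le e^{2cj}\sup_Y|P|$.*

*Proof.* After a rotation and a scaling, $\sup_{\mathbb S}|P|=|P(1,0,\dots,0)|=1$. Write $y=(y_1,y')$. The function $\zeta\mapsto\log|P(y_1,\zeta y')|$ is subharmonic, so its mean on the unit circle is at least $j\log|y_1|$. Integrating in $y$ gives
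$$-cj\le\int\log|P|\,dy\le\tfrac12\log\sup_Y|P|.\qquad∎$$

**Proposition 5.** *Let $\Sigma_n\subset M\times N''$ be closed submanifolds of $D$ of pure dimension $p$, and let $v_n>0$. Suppose that $v_n^{-1}[\Sigma_n]\to T$ and that the currents $v_n^{-1}[\Sigma_n]\wedge\gamma$ have locally bounded mass. Then $T$ is woven on $M''\times N$, and it is laminar there if $p=k-1$.*

*Proof.* We pass to subsequences freely.

**Step 1: a generic projection.** Let $\mathbb G$ be the Grassmannian of $p$-planes in $\mathbb C^k$. For a $p$-dimensional submanifold $Z$, let $\sigma_Z$ be its varifold, that is, the image of the measure $\omega^p|_Z$ under $x\mapsto(x,T_xZ)$. We may assume that $v_n^{-1}\sigma_{\Sigma_n}$ converges to a measure $\sigma$ on $D\times\mathbb G$. A test form $\phi$ defines a continuous function $\tilde\phi$ by $\phi_x|_H=\tilde\phi(x,H)\,\omega^p|_H$, and
$$\int_Z\phi=\int\tilde\phi\,d\sigma_Z,\qquad\langle T,\phi\rangle=\int\tilde\phi\,d\sigma.\tag{9}$$

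Define $t_\tau:\mathbb G\to[0,\infty)$ by $\pi_\tau^*\beta^p|_H=t_\tau(H)^2\,\omega^p|_H$. For each $H$, we have $t_\tau(H)>0$ for almost every $\tau$. By Fubini's theorem we can fix an arbitrarily small $\tau$ such that $t:=t_\tau$ is positive $\sigma$-almost everywhere.

Put $\pi=\pi_\tau$ and $V=\{(z,w):\pi(z,w)\in M',\ w\in N\}$. For small $\tau$, this is a vertical subset of $D$ containing $M''\times N$. From now on we work in $V$, and graphs are taken in the coordinates $(\pi,w)$.

The map $\pi:\Sigma_n\cap V\to M'$ is proper. Its fibres are compact analytic subsets of $\mathbb C^k$, hence finite. So it is a branched covering, of some degree $m_n$. Write $\lambda$ for the measure $\beta^p$ on $\mathbb C^p$. Since $m_n\lambda(M')=\int_{V\times\mathbb G}t^2d\sigma_{\Sigma_n}=O(v_n)$, we may assume $m_n/v_n\to m$. Then
$$\int_{V\times\mathbb G}t^2\,d\sigma\le m\,\lambda(M').\tag{10}$$

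**Step 2: the branch divisor has mass $O(v_n)$.** Let $B_n$ be the push-forward under $\pi$ of the ramification divisor of $\pi|_{\Sigma_n}$. Locally on $\Sigma_n$ we have $t=|J|/\|\xi\|$, where $J=\pi^*(dz_1\wedge\dots\wedge dz_p)(\xi)$ is the Jacobian. By the Poincaré–Lelong formula, the ramification divisor is $\gamma+dd^c\log t$. So, for a cut-off function $\chi$ in $M'$,
$$\langle B_n,\chi\beta^{p-1}\rangle=\int_{\Sigma_n}\gamma\wedge\pi^*(\chi\beta^{p-1})+\int_{\Sigma_n}\log t\ \pi^*(dd^c\chi\wedge\beta^{p-1}).$$
The first integral is $O(v_n)$ by assumption. The second integrand is bounded by $C|\log t|\,\pi^*\beta^p=Ct^2|\log t|\,\omega^p\le C\omega^p$, so the second integral is also $O(v_n)$.

We may thus assume that the measures $v_n^{-1}B_n\wedge\beta^{p-1}$ converge on $M'$. By Lebesgue's differentiation theorem, almost every $a\in M'$ has the following properties:

* the limit measure of $\overline{\mathbb B}(a,r)$ is $O(r^{2p})$ as $r\to0$;
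* $a$ lies on no $B_n$ and on the boundary of no dyadic cube.

Call such points *good*.

**Step 3: most sheets extend to a ball.** Fix a good point $a$ and a small $r>0$. Over $a$, the manifold $\Sigma_n$ consists of the graphs of $m_n$ holomorphic germs $g$. We claim:

> $(\ast)$ For large $n$, all but at most $C_ar^2v_n$ of these germs extend to $\mathbb B(a,e^{-2c}r)$, with graph in $\Sigma_n$. The constant $C_a$ is independent of $r$.

For $y\in\mathbb S$, let $q_n(y)$ be the number of points, counted with multiplicity, in which the disc $\mathbb D_y=\{a+\zeta y:|\zeta|<r\}$ meets $B_n$. By Crofton's formula [Dem, Ch. III, §7], for large $n$,
$$\int q_n\,dy=C\,r^{2-2p}\int_{\mathbb B(a,r)}B_n\wedge\beta^{p-1}\le\tfrac14C_ar^2v_n.$$

For almost every $y$, the disc $\mathbb D_y$ meets the hypersurface $\operatorname{supp}B_n$ only at smooth points, because the singular locus has codimension at least $2$. Near a smooth point, the covering is a disjoint union of maps $(x_1,\dots,x_p)\mapsto(x_1^{e_i},x_2,\dots,x_p)$, and $B_n$ has multiplicity $\sum(e_i-1)$. The local monodromy moves at most $\sum_{e_i\ge2}e_i\le2\sum(e_i-1)$ sheets.

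The fundamental group of $\mathbb D_y\setminus B_n$ is generated by one loop around each puncture. So all but at most $2q_n(y)$ germs are fixed by the whole monodromy over $\mathbb D_y\setminus B_n$. Their continuations are bounded by $b=\sup_N|w|$, and therefore extend holomorphically to $\mathbb D_y$.

Expand each germ in homogeneous polynomials, $g(a+\cdot)=\sum_jP_j$, and put
$$Y_g=\{y\in\mathbb S:\ |P_j(y)|\le br^{-j}\text{ for all }j\}.$$
By Cauchy's inequalities, almost every $y$ lies outside at most $2q_n(y)$ of the sets $Y_g$. Hence at most $4\int q_n\,dy$ of these sets have measure less than $\frac12$. For every other germ, Lemma 4 shows that $\sum P_j$ converges on the ball of radius $e^{-2c}r$. Its graph stays in $\Sigma_n$ by the identity principle, since $\Sigma_n\cap V$ is a closed analytic subset of $\pi^{-1}(M')$. This proves $(\ast)$.

**Step 4: passing to the limit.** Let $Q$ run over the open dyadic cubes of all sizes contained in $M'$. Let $X_Q$ be the space of holomorphic maps $g:Q\to\overline{N''}$. It is compact and metrizable for locally uniform convergence. Call the graph $\Gamma_g$ a *plaque* of $\Sigma_n$ if it is contained in $\Sigma_n$.

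Plaques are open in the manifold $\Sigma_n$, so two plaques that meet are nested. Thus every plaque lies in a maximal one, and the maximal plaques are pairwise disjoint. Put
$$\nu_{n,Q}=v_n^{-1}\sum\delta_g,$$
where the sum runs over the $g\in X_Q$ whose graph is a maximal plaque of $\Sigma_n$. These measures have mass at most $m_n/v_n$, so we may assume $\nu_{n,Q}\to\nu_Q$ for every $Q$. Define
$$\sigma'=\sum_Q\int\sigma_{\Gamma_g}\,d\nu_Q(g).$$
For continuous $h\ge0$ with compact support in $V\times\mathbb G$, the function $g\mapsto\int h\,d\sigma_{\Gamma_g}$ is lower semicontinuous on $X_Q$. The disjointness of the maximal plaques and Fatou's lemma then give $\sigma'\le\sigma$.

Let $a$ be good, let $r$ be small, and choose a dyadic cube $Q_0$ with $a\in Q_0\subset\mathbb B(a,e^{-2c}r)$. By $(\ast)$, for large $n$ there are at least $m_n-C_ar^2v_n$ plaques over $Q_0$. They lie in distinct maximal plaques, over the finitely many cubes $Q\supset Q_0$. Letting $n\to\infty$ and then $r\to0$ gives $\sum_{Q\ni a}\|\nu_Q\|\ge m$. Therefore
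$$\int t^2\,d\sigma'=\sum_Q\lambda(Q)\|\nu_Q\|=\int_{M'}\sum_{Q\ni a}\|\nu_Q\|\,d\lambda(a)\ge m\,\lambda(M').$$
Compare this with (10). Since $\sigma'\le\sigma$ and $t>0$ holds $\sigma$-almost everywhere, we get $\sigma'=\sigma$ on $V\times\mathbb G$. By (9),
$$T=\sum_Q\int[\Gamma_g]\,d\nu_Q(g)\quad\text{on }V.$$
So $T$ is woven on $V$.

Finally, let $p=k-1$. Take $g\in\operatorname{supp}\nu_Q$ and $g'\in\operatorname{supp}\nu_{Q'}$ whose graphs meet, with $Q'\subset Q$, say. They are limits of scalar functions $g_n$ and $g_n'$ whose graphs are plaques of the same $\Sigma_n$. On $Q'$, each $g_n-g'_n$ vanishes either identically or nowhere. By Hurwitz's theorem, $g=g'$ on $Q'$. So $T$ is laminar on $V$. ∎

**Proof of part 2.** By Lemmas 2 and 3, Proposition 5 applies to a subsequence of $\Sigma_n(w)$, with $v_n=d^n$ and $T=T^-$. So $T^-=\int[Z]\,d\nu(Z)$ on $M''\times N$, which contains $D_v$. By invariance,
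$$T^-=L_-T^-=d^{-1}\int[f(Z\cap D_v)]\,d\nu(Z)\quad\text{on all of }D.$$
The local volumes of these manifolds are $\nu$-integrable, because $T^-$ has locally finite mass. Thus $T^-$ is woven. When $p=k-1$ it is laminar, since $f$ is injective. The same argument for $f^{-1}$ shows that $T^+$ is woven, and laminar when $p=1$. ∎

**Remark.** As in [BDR], the inequality $d^+_{p-1}<d$ alone gives part 1 for $T^+$ and part 2 for $T^-$.
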